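# Localization of phase memory and the limit of collective precision in disordered oscillator lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A synchronized population is expected to average the noise of its $N$ members. We prove that a lattice with non-odd coupling and weakly disordered frequencies does not. The results hold on periodic lattices of every dimension $d$, at fixed disorder, for the periodic coupling itself and not only its exponential approximation. With probability tending to one, the locked state is a target wave with a single pacemaker, and the permanent response to a kick decays exponentially away from it. The log response is predicted by the lifted phase, with a relative error that does not grow with $N$. After rescaling, the response converges to the squared Dirichlet ground state of a ball of explicit volume $O(\ln N)$. For uniformly distributed frequencies and $d\le3$, synchronization reduces collective phase diffusion by a factor asymptotic to an explicit multiple of $\ln N/\ln\ln N$. For $d\ge2$, a lattice of side $L$ synchronizes from equal phases in time $L^{1+o(1)}$, although its spectral gap is at least $L^{-o(1)}$.

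## I. Introduction

How many oscillators keep time for a synchronized lattice? A weak kick at site $x$ leaves a fraction $w_x$ of its amplitude in the common phase [1,2]. Independent noise is therefore averaged over an effective number $\mathrm{PR}=1/\sum_xw_x^2$ of sites [3,4]. Odd coupling gives $\mathrm{PR}=N$. Now take a square lattice with Sakaguchi coupling and frequencies drawn uniformly from a short interval. We show that $\mathrm{PR}\sim k_2\ln N/\ln\ln N$, with $k_2\approx0.48$. The constant depends on neither the phase lag nor the length of the interval. The sites that count form a single disk.

Sakaguchi, Shinomoto and Kuramoto related non-odd lattices to a random Schrödinger operator [5]. Blasius and Tönjes observed disorder-induced target waves and attributed them to Anderson localization [6]. Cross concluded that precision is set by the wave source and becomes independent of $N$ [4]. In dimension above one, these arguments use a Cole–Hopf transformation, which on the lattice requires replacing the coupling by an exponential. Maiale [1] kept the periodic coupling and bounded the error of predicting $\ln w$ from the phases. Those bounds grow with the graph or need smallness conditions that rarely held in his strongly localized samples. His exact localization results concern identical oscillators.

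We ask whether the localization picture is true for the oscillator model itself. For linear Schrödinger operators and random obstacles there is a rigorous theory [7–11], but it cannot be transferred by perturbation. The error of the exponential approximation has a fixed size per site, while the frequency differences between competing pacemakers vanish as $N\to\infty$. The true linearization is also nonreversible in general when $d\ge2$. We replace linearity by a convexity property of the locking equations and treat the nonreversible part by path reversal.

Section II defines the model. Sections III–V treat the pacemaker, its shape and the relaxation, and Sec. VI discusses the scope of the results. The appendices contain the proofs.

## II. Memory of a disordered lattice

On the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$, $N=L^d$ and sup-distance $|x-y|$, consider
$$\dot\vartheta_x=\omega_x+\sum_{y\sim x}\Gamma(\vartheta_y-\vartheta_x).\tag{1}$$

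*Coupling.* The function $\Gamma$ is smooth and $2\pi$-periodic, with $\Gamma'(0)>0$ and $\Gamma''(0)\ne0$. This includes $\sin(p-\alpha)$ for $0<|\alpha|<\pi/2$ and $\sin p+c(1-\cos p)$ for $c\neq0$. After a change of frame, a rescaling of time and possibly a reflection of the phases,
$$\Gamma(0)=0,\qquad\Gamma'(0)=1,\qquad\gamma:=\Gamma''(0)>0.$$
Fix $b\in(0,\pi)$ such that $\Gamma'$ and $\Gamma''$ are positive on $[-b,b]$.

*Disorder.* We put the top of the frequency distribution at zero and write $\omega_x=-V_x$. The $V_x$ are independent and identically distributed in $[0,\sigma]$, and not almost surely zero. We assume that
$$h(s):=-\ln\mathbb P(V_x\le s)$$
is finite for $s>0$ and slowly varying at zero: $h(Ms)/h(s)\to1$ as $s\downarrow0$ for every $M>0$. Uniform, truncated Gaussian, beta and finitely supported laws all qualify. "With high probability" (w.h.p.) means with probability tending to one as $L\to\infty$, with $d$, $\Gamma$ and the law fixed.

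*The regular lock.* Call a solution $\theta+\Omega t$ a *regular lock* if $\theta$ is real-valued on $\mathbb T$ and all its edge lags lie in $[-b,b]$. Locking at all sizes was anticipated in Refs. [5,6,12], and Ref. [13] treats long chains. We need it only as a preliminary.

**Proposition 1.** *There is $\sigma_0(d,\Gamma)>0$ such that, for $\sigma\le\sigma_0$, every $L$ and every realization, there is exactly one regular lock up to a common phase. Its lags tend to zero as $\sigma\to0$, uniformly in $L$.*

We assume $\sigma\le\sigma_0$ from now on. The Jacobian of the lock is
$$Jf(x)=\sum_{y\sim x}W_{xy}(f_y-f_x),\qquad W_{xy}=\Gamma'(\theta_y-\theta_x)>0.$$
It generates a random walk, and the *memory* $w$ is the stationary law of that walk [1,2].

## III. A single pacemaker

**Theorem 1 (Localization).** *There are $c,C>0$ such that w.h.p. there is a site $z_*$ with the following properties. Normalize $\theta_{z_*}=0$. For all $x\in\mathbb T$:*

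*(a) The lock is a target wave centered at $z_*$:*
$$c|x-z_*|-C(\ln L)^2\le-\theta_x\le C|x-z_*|.$$

*(b) The memory is exponentially localized:*
$$c|x-z_*|-C(\ln L)^2\le-\ln w_x\le C|x-z_*|+C(\ln L)^2.$$

*(c) For every $\epsilon>0$ there is $\sigma_1(d,\Gamma,\epsilon)>0$ such that, if $\sigma\le\sigma_1$, then also w.h.p.*
$$|\ln w_x-2\gamma\theta_x|\le\epsilon|\theta_x|+(\ln L)^{12}\qquad\text{for all }x.$$

A polynomial number of islands have nearly the optimal frequency, so uniqueness of the pacemaker is a question of near ties. We exclude ties by resampling one frequency (Appendix D). We then add the profiles of the losing islands into a single barrier (Appendix E). This is possible because the locking operator is subadditive in the variable $e^{\beta\theta}$, for a suitable $\beta$.

Part (c) extends the first-order law of Ref. [1] to the strongly localized regime. The spanning-tree bound there sums $N-1$ edge errors. Here the error is a small fraction of the quantity predicted, over a log-weight contrast of order $L$ (Appendix F).

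## IV. Shape of the memory and collective precision

Let $v_d$ be the volume of the Euclidean unit ball. Let $\mu$ be its principal Dirichlet eigenvalue for $-\Delta$, and $\varphi\ge0$ the $L^2$-normalized eigenfunction, extended by zero. Define
$$R=\inf\{\rho>0:\ v_d\,\rho^d\,h(\rho^{-2})\ge\ln N\}.$$
If $\mathbb P(V_x=0)=p>0$, then $v_dR^d\sim\ln N/\ln(1/p)$. For the uniform law, $v_dR^d\sim d\ln N/(2\ln\ln N)$.

**Theorem 2 (Shape and precision).** *There is a random site $y_*$, w.h.p. within $C(\ln L)^2$ of $z_*$, such that in probability*
$$\sum_x\Big|w_x-R^{-d}\varphi^2\Big(\frac{x-y_*}R\Big)\Big|\to0,\qquad R^2\,\Omega\to-\frac\mu\gamma.$$
*With $k_d=(v_d\int\varphi^4)^{-1}$,*
$$\mathrm{PR}\le(k_d+o(1))\,v_dR^d$$
*in every dimension. For $d\le3$, $\mathrm{PR}/(v_dR^d)\to k_d$ in probability.*

Here $k_1=2/3$ and $k_2\approx0.48$. Under weak independent noise of intensity $D$, the collective phase diffuses with coefficient $D/\mathrm{PR}$ [3,4]. This coefficient is therefore at least of order $D/\ln N$, in contrast with $D/N$ for odd coupling.

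The theorem confirms the mechanism proposed by Cross [4] and corrects its large-$N$ conclusion for $d\le3$. Precision keeps improving, though only logarithmically, and its leading term is independent of $\Gamma$ and of the scale of the disorder.

The ball and its radius are those familiar from Lifshitz asymptotics for linear problems [7,8,10]. The proof shows that $\sqrt w$ nearly minimizes the linear energy, although $w$ comes from a nonreversible walk (Appendices C and E).

## V. Relaxation and synchronization times

Write $\operatorname{osc}f=\max f-\min f$. Let $T_{\rm lin}$ be the first time at which $\operatorname{osc}(e^{Jt}f)\le\frac12\operatorname{osc}f$ for all $f$. Let $\vartheta(t)$ solve Eq. (1) with $\vartheta(0)=0$, as in the simulations of Ref. [6]. Let $T_{\rm sync}$ be the first time at which $\operatorname{osc}(\vartheta(t)-\theta)\le1$.

**Theorem 3 (Relaxation).** *Put $r=\lceil(\ln L)^{3/(2d)}\rceil$. With high probability, $\vartheta(t)$ converges to the regular lock,*
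$$cL\le T_{\rm lin},\,T_{\rm sync}\le Le^{Cr},$$
*and every nonzero eigenvalue of $J$ has real part at most $-e^{-Cr}$. For $d\ge2$, both times are $L^{1+o(1)}$ and the spectral gap is at least $L^{-o(1)}$.*

Synchronization with quenched frequencies has been studied numerically as interface growth with columnar disorder [14]. Theorem 3 fixes the dynamic exponent of the synchronization time at $1$ for $d\ge2$. It also shows that the gap does not predict the relaxation time. The exponentially slow exchange between two symmetric pacemakers found in Ref. [1] has no counterpart here. The proof is in Appendix G.

## VI. Consequences and conclusions

Weak disorder and a nonzero $\Gamma''(0)$ hand control of an arbitrarily large lattice to one island of at most logarithmic volume. That island sets the common frequency, stores the memory of kicks and determines the collective noise.

*Range of validity.* Apart from Proposition 1, smallness of $\sigma$ enters only in Theorem 1(c) and in the statements about $\vartheta(t)$. At larger $\sigma$, the other conclusions hold w.h.p. whenever a regular lock exists. The formula $D/\mathrm{PR}$ takes the weak-noise limit before $N\to\infty$. We do not treat locks containing vortices.

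*Open questions.* We have not proved the exponent $1$ for $d=1$, or the matching lower bound on $\mathrm{PR}$ for $d\ge4$. By analogy with Ref. [11], one expects the gap to be an inverse power of $\ln L$. For unbounded frequencies a regular lock eventually fails to exist. Does a single island still entrain most of the lattice?

## Appendix A: Setting and notation

Constants $c,C$ may depend on $d$, $\Gamma$ and the law of $V$, and asymptotic statements assume $L$ large. We write $B(x,\rho)$ for the closed cube of radius $\rho$, and $\nabla_{xy}\psi=\psi_y-\psi_x$ for the lags of $\psi$. Sums over $x,y$ run over ordered pairs of neighbors. Also
$$\Delta f(x)=\sum_{y\sim x}\nabla_{xy}f,\qquad\mathcal E(f)=\tfrac12\sum_{x,y}(\nabla_{xy}f)^2,\qquad w(f)=\sum_xw_xf_x.$$
Besides $R$ and $r$, we use the scales
$$E=\frac\mu{\gamma R^2},\qquad\ell=\lceil(\ln L)^2\rceil.$$
Slow variation gives $v_dR^dh(MR^{-2})\sim\ln N$ for each fixed $M$. Since $h$ is bounded below near zero, $R\le C(\ln L)^{1/d}$. Thus $1\ll R\ll r\ll\ell$ and $E\ge c/\ell\gg e^{-r}$.

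*A convex extension.* Let $\beta>0$ and $\bar\beta$ be the minimum and maximum of $\Gamma''/\Gamma'$ on $[-b,b]$. Extend this ratio continuously to $\mathbb R$, with values in $[\beta,\bar\beta]$ and equal to $\beta$ outside a bounded interval. Integration gives an increasing, strictly convex $G\in C^2(\mathbb R)$ with $G=\Gamma$ on $[-b,b]$, $G(\infty)=\infty$ and $G(-\infty)=-\kappa>-\infty$. Integrating $\beta\le G''/G'\le\bar\beta$ twice gives, for all $p$ and $s$,
$$G'(p)\frac{e^{\beta s}-1}\beta\le G(p+s)-G(p)\le G'(p)\frac{e^{\bar\beta s}-1}{\bar\beta}.\tag{A1}$$
Wherever $\psi_x$ is finite, and allowing $\psi_y=-\infty$, define
$$H\psi(x)=-V_x+\sum_{y\sim x}G(\nabla_{xy}\psi).$$
This operator has three properties.

- *Touching.* If $\psi-\psi'$ is maximal at $x$, then $H\psi(x)\le H\psi'(x)$. Equality forces the maximum to be attained at the neighbors of $x$ where the functions are finite.
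- *Convexity.* The map $\psi\mapsto H\psi(x)$ is convex.
- *Addition.* The operator $\mathcal Hu=u\,H(\beta^{-1}\ln u)$ extends continuously to $u\ge0$, and
$$\mathcal H(u+u')\le\mathcal Hu+\mathcal Hu',\qquad\mathcal Hu(x)\le C\sum_{y\sim x}u_y\ \text{ if }u_x=0.\tag{A2}$$

To verify the last property, put $A(t)=G(\beta^{-1}\ln t)$. Its derivative is $G'(p)e^{-\beta p}/\beta$ at $p=\beta^{-1}\ln t$, which is nondecreasing and lies between positive constants. Hence $aA(a'/a)$ extends continuously to $a,a'\ge0$ as a convex, degree-one homogeneous function. Such a function is subadditive. At $a=0$ it equals $A'(\infty)a'$.

**Lemma A.1.** *Let $Q\subset\mathbb T$ be connected, and let $V$ be any potential with $|V|\le C$. There is a unique number $\lambda(Q)$ and a function $\theta^Q$, unique up to a constant, that is finite on $Q$, equals $-\infty$ elsewhere, and satisfies $H\theta^Q=\lambda(Q)$ on $Q$. Let $w^Q$ be the stationary law of the walk on $Q$ with rates $G'(\nabla\theta^Q)$, and let $\psi$ be finite on $Q$.*

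*(a) $\lambda(Q)\le\max_QH\psi$. Hence $\lambda(Q)$ is nondecreasing in $Q$, and nonincreasing and continuous in $V$.*

*(b) The lags of $\theta^Q$ and of $\ln w^Q$ inside $Q$ are bounded by a constant.*

*(c) With $\mathcal D(q,p)=G(q)-G(p)-G'(p)(q-p)\ge0$,*
$$\sum_{x\in Q}w^Q_xH\psi(x)\ge\lambda(Q)+\sum_{x,y\in Q}w^Q_x\,\mathcal D(\nabla_{xy}\psi,\nabla_{xy}\theta^Q).\tag{A3}$$
*In particular, lowering $V_x$ by $t$ raises $\lambda(Q)$ by at least $tw^Q_x$.*

*Proof.* For large $M$ we have $\mathcal Hu+Mu\ge u$. Brouwer's theorem, applied to the normalization of this map on probability vectors supported in $Q$, gives $\mathcal Hu=\lambda u$ on $Q$. A zero of $u$ next to a positive value would have $\mathcal Hu>0$, so $u>0$ on $Q$. Set $\theta^Q=\beta^{-1}\ln u$. Touching gives (a) and uniqueness.

Taking $\psi=0$ in (a) gives $\lambda(Q)\le C$. Since $G\ge-\kappa$, the equation bounds each $G(\nabla_{xy}\theta^Q)$ from above. This holds in both orientations of an edge, so the lags are bounded. The rates then lie between positive constants, and stationarity gives $w^Q_x\ge cw^Q_y$ for neighbors.

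For (c), setting $\psi=-\infty$ off $Q$ can only lower $H\psi$. Expand around $\theta^Q$ and sum against $w^Q$; the linear term vanishes by stationarity. The last claim is (A3) with $\psi$ the profile of the lowered potential. ∎

**Lemma A.2.** *For every $\delta>0$ there is $s(\delta)>0$, independent of $L$, such that $\max_x|\sum_{y\sim x}G(\nabla_{xy}\psi)|\le s(\delta)$ implies $|\nabla\psi|\le\delta$. The same holds with $e^p-1$ in place of $G(p)$.*

*Proof.* We use the translation argument of Choquet and Deny [15]. Suppose the sums tend to zero along a sequence whose largest lags exceed $\delta$. The lags are bounded, as above. Lift each function to $\mathbb Z^d$ and use a lattice symmetry to place its largest lag on the edge $(0,e_1)$.

A subsequential limit satisfies $\sum_yG(\nabla_{xy}\psi)=0$ everywhere. Moreover $\psi(\cdot+e_1)-\psi$ attains its maximum $m\ge\delta$ at $0$, so by touching it is constant. Sum the equation over a cube of side $n$. Each interior edge contributes $G(p)+G(-p)\ge0$, and $(n-1)n^{d-1}$ of them contribute $G(m)+G(-m)>0$. The boundary contributes $O(n^{d-1})$. This is a contradiction for large $n$. ∎

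*Proof of Proposition 1.* Let $\theta=\theta^{\mathbb T}$ and $\Omega=\lambda(\mathbb T)$. Touching with constants gives $-\sigma\le\Omega\le0$, so $|\sum_yG(\nabla_{xy}\theta)|\le\sigma$. For $\sigma\le\sigma_0:=s(b)$ the lags lie in $[-b,b]$, where $G=\Gamma$. Conversely, every regular lock solves $H\theta=\Omega$. Lemmas A.1 and A.2 give the remaining claims. ∎

From now on $\theta$, $\Omega$, $J$ and $w$ refer to this solution of $H\theta=\Omega$.

## Appendix B: Linear estimates

This appendix is a version of the coarse-graining and Faber–Krahn arguments of Refs. [7,8,10].

**Lemma B.1.** *Fix $\eta,v,\epsilon>0$ and a cube $B$ of radius at most $(\ln L)^3$. Outside an event of probability at most $N^{-v+\epsilon}$, there is a set $A$ of at most $v\,v_dR^d$ sites such that every $f$ supported in $B$ satisfies*
$$\sum_{x\notin A}f_x^2\le\epsilon R^2\Big(\mathcal E(f)+\eta\sum Vf^2\Big).$$

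*Proof.* We may assume $\epsilon<v$. Cover $B$ by disjoint cubic cells of side $k=\lceil\epsilon_1R\rceil$. Call a cell *clear* if fewer than $\epsilon_2k^d$ of its sites have $V>MR^{-2}$. Let $A$ be the union of the clear cells.

Choose $\epsilon_2$ small, depending only on $\epsilon/v$ and the law. A union bound over the exceptional sites and slow variation show, for any fixed $\epsilon_1$ and $M$, that a cell is clear with probability at most
$$\exp\big[-(1-\tfrac\epsilon{2v})\,k^dh(R^{-2})\big].$$
If $A$ is too large, then $n=\lceil v\,v_dR^d/k^d\rceil$ cells are clear. Since $n$ is bounded, there are only $N^{o(1)}$ choices of these cells. The probability is at most $N^{-v+\epsilon/2+o(1)}$.

In a cell $K$ that is not clear, compare the mean of $f$ with its values at the exceptional sites. The Poincaré inequality gives
$$\sum_Kf^2\le\frac C{\epsilon_2}\Big(k^2\mathcal E_K(f)+\frac{R^2}M\sum_KVf^2\Big),$$
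where $\mathcal E_K$ sums over edges in $K$. Sum over these cells, and take $\epsilon_1$ small and $M$ large. ∎

We use two classical facts.

- *Faber–Krahn.* If $f\in H^1(\mathbb R^d)$ vanishes outside a set of measure $v\,v_d$, then $\|\nabla f\|_2^2\ge\mu v^{-2/d}\|f\|_2^2$. For $v=1$, equality holds only for multiples of translates of $\varphi$ (see Ref. [16]).
- *Lions' lemma* [17]. A bounded sequence in $H^1(\mathbb R^d)$ either tends to zero in every subcritical $L^p$ with $p>2$, or has translates with a nonzero weak limit along a subsequence.

**Lemma B.2.** *Let $f_n\in H^1(\mathbb R^d)$ satisfy $\|f_n\|_2\to a$ and $\int_{A_n^c}f_n^2\to0$, where $\limsup|A_n|\le v\,v_d$.*

*(a) Then $\liminf\|\nabla f_n\|_2^2\ge\mu v^{-2/d}a^2$.*

*(b) If $f_n\ge0$, $a=v=1$ and $\limsup\|\nabla f_n\|_2^2\le\mu$, then suitable translates of $f_n$ converge to $\varphi$ in $L^2$.*

*Proof.* Replace $f_n$ by $(|f_n|-t_n)_+$, with $t_n\to0$ slowly. This changes $|f_n|$ by $o(1)$ in $L^2$, does not increase the gradient norm, and leaves a support of measure at most $v\,v_d+o(1)$. Faber–Krahn gives (a).

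In (b), the supports have bounded measure, which excludes the first alternative in Lions' lemma. Along a subsequence, translates converge weakly, almost everywhere and locally in $L^2$ to some $f\ne0$. By Fatou's lemma, $|\{f>0\}|=mv_d$ with $0<m\le1$.

Let $\rho_n\to\infty$ slowly. Up to $o(1)$, the mass of $f_n-f$ lies in $\{f_n>0\}\cap\{|\xi|>\rho_n\}$. This set has measure at most $(1-m)v_d+o(1)$. Both squared norms split by weak convergence, so (a) yields
$$1\ge m^{-2/d}\|f\|_2^2+v'^{-2/d}(1-\|f\|_2^2)\qquad\text{for all }v'>1-m.$$
This forces $m=1$ and $\|f\|_2=1$. The convergence is then strong, and $f$ is an equality case. ∎

For $f$ supported in a cube, put $\bar f(\xi)=R^{d/2}f_{\lfloor R\xi\rfloor}$. Let $\hat f$ be the multilinear interpolation with the same scaling. Then
$$\|\bar f\|_2^2=\sum f^2,\qquad\|\nabla\hat f\|_2^2\le R^2\mathcal E(f),\qquad\|\hat f-\bar f\|_2^2\le C\mathcal E(f).\tag{B1}$$

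Fix a product grid $Z\subset\mathbb T$ with spacings between $r/4$ and $r/2$. Let $e(z)$ be the lowest Dirichlet eigenvalue of $-\Delta+\eta V$ in $B(z,r)$. For fixed $\eta,t>0$,
$$\mathbb P\big(e(z)\le t\mu R^{-2}\big)\le N^{-t^{-d/2}+o(1)}.\tag{B2}$$
Indeed, take $v<t^{-d/2}$ and $\epsilon$ small. On the good event of Lemma B.1, a normalized eigenfunction with such an eigenvalue has mass at most $\epsilon t\mu$ outside $A$. By (B1) and Lemma B.2(a), this is impossible for small $\epsilon$ and large $L$.

Finally, take a smooth partition $\sum_z\alpha_z^2=1$ subordinate to the cubes $B(z,r)$, $z\in Z$. The IMS localization bound $\sum_z\mathcal E(\alpha_zf)\le\mathcal E(f)+Cr^{-2}\sum f^2$ gives, for any potential,
$$-\Delta+\eta V\ge\min_{z\in Z}e(z)-Cr^{-2}\quad\text{on }\mathbb T.\tag{B3}$$

## Appendix C: The locking frequency

**Lemma C.1.** *For each $\epsilon>0$, w.h.p. there is $f\ge0$, supported in a cube of radius $R$, with $\sum f^2=1$ and $\mathcal E(f)+\sum Vf^2\le(1+\epsilon)\mu R^{-2}$. Moreover $\lambda(Q)\ge-(1+\epsilon)E$ for every connected $Q$ containing its support.*

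*Proof.* A Euclidean ball of radius $(1-\epsilon')R$ has $V\le\epsilon'R^{-2}$ throughout with probability $N^{-(1-\epsilon')^d+o(1)}$. There are $N^{1-o(1)}$ disjoint balls, so w.h.p. one of them has this property. Let $f$ be the normalized sampling of $\varphi$ rescaled to that ball. For small $\epsilon'$, a Riemann sum gives the energy bound.

Multiply $H\theta^Q=\lambda(Q)$ by $f^2$ and sum. This gives
$$\lambda(Q)\ge-\sum Vf^2-\sum_{\text{edges}}m(f_x,f_y),\qquad m(a,a')=-\inf_p\big[a^2G(p)+a'^2G(-p)\big].$$
By (A1), $m(a,a')\le(a-a')^2/\beta$. By Taylor expansion, $m(a,a')\sim(a-a')^2/\gamma$ as $a'/a\to1$. Since $\varphi$ is Lipschitz, the second estimate applies outside a boundary layer carrying a vanishing fraction of $\mathcal E(f)$. The first handles that layer. ∎

**Lemma C.2.** *Let $\gamma_1>\gamma$. There is $c_1(\Gamma,\gamma_1)>0$ such that, for every $\delta>0$, some $\eta\in(0,\min\{1,\gamma/2\}]$ has the following property. If $u>0$ and $|\Delta u|\le2\eta\sigma u$ on $\mathbb T$, then $\psi=\gamma_1^{-1}\ln u$ has lags at most $\delta$, and*
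$$H\psi(x)\le-V_x+\frac{\Delta u(x)}{\gamma_1u_x}-c_1\sum_{y\sim x}(\nabla_{xy}\psi)^2.$$

*Proof.* Near zero, $G(p)\le(e^{\gamma_1p}-1)/\gamma_1-c_1p^2$. Lemma A.2 for $e^p-1$ makes the lags as small as required when $\eta$ is small. ∎

**Proposition C.3.** *In probability, $\Omega/E\to-1$ and $R^2w(V)\to0$. For each $\epsilon>0$, w.h.p. $R^2\mathcal E(\sqrt w)\le\mu+\epsilon$.*

*Proof.* Fix $\gamma_1>\gamma$ and $\delta\in(0,1)$. Apply Lemma C.2 to the ground state of $-\Delta+\eta V$ on $\mathbb T$. Its eigenvalue $e$ lies in $[0,\eta\sigma]$, and (B2) and (B3) give $e\ge(1-o(1))\mu R^{-2}$. We obtain $H\psi\le-V/2-e/\gamma_1$. Then (A3) gives
$$\tfrac12w(V)+\sum_{x,y}w_x\mathcal D(\nabla\psi,\nabla\theta)\le-\frac e{\gamma_1}-\Omega.$$
Lemma C.1 gives $-\Omega\le(1+o(1))E$. Let $\gamma_1\downarrow\gamma$ after $L\to\infty$. This proves the first two claims. Since $|\nabla\psi|\le\delta$ and $\mathcal D(q,p)\ge c(q-p)^2$ on bounded sets, it also proves
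$$\sum_{x,y}w_x(\nabla_{xy}\theta)^2\,\mathbf 1\{|\nabla_{xy}\theta|>2\delta\}=o(R^{-2})\tag{C1}$$
in probability, for every fixed $\delta$.

Next use $W\ln W-W+1\ge Ws-e^s+1$ with $s=\frac12\ln(w_y/w_x)$. Multiply by $w_x$ and sum. The linear term vanishes by stationarity, which leaves the Donsker–Varadhan bound [18]
$$\mathcal E(\sqrt w)\le\sum_{x,y}w_x(W_{xy}\ln W_{xy}-W_{xy}+1).$$
At $W=G'(p)$, the bracket is at most $Cp^2$ and is asymptotic to $\gamma\mathcal D(0,p)$ as $p\to0$. Taking $\psi=0$ in (A3) gives $\sum w_x\mathcal D(0,\nabla_{xy}\theta)\le-\Omega$. Together with (C1), this yields $\mathcal E(\sqrt w)\le(1+o(1))\gamma E=(1+o(1))\mu R^{-2}$. ∎

## Appendix D: Competition between islands

Define $c_0$ by $(1+5c_0)^{-d/2}=3/4$, and put $\gamma_1=\gamma(1+4c_0)/(1+3c_0)$. Take $\eta$ from Lemma C.2 with $\delta=1$. Call $z\in Z$ a *candidate* if $e(z)\le(1+5c_0)\mu R^{-2}$. Let $S$ be the union of the cubes $B(z,r)$ over all candidates.

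Let $\mathcal N_z$ be the event that $z$ is a candidate and that another candidate $z'$ satisfies $2r<|z-z'|\le(\ln L)^{12}$. By (B2) and independence,
$$\mathbb P(\mathcal N_z)\le N^{-3/2+o(1)}.\tag{D1}$$

**Lemma D.1.** *For large $L$ and every realization, there is a function $\phi$ with $|\nabla\phi|\le1$, $\operatorname{osc}\phi\le C\ln L$, $H\phi\le\sigma$, and*
$$H\phi(x)\le-(1+3c_0)E-c_1\sum_{y\sim x}(\nabla_{xy}\phi)^2\qquad(x\notin S).$$

*Proof.* We use a landscape function in the sense of Ref. [19]. Let $V'=\sigma$ on $S$ and $V'=V$ elsewhere, and put $e_0=(1+4c_0)\mu R^{-2}$. By (B3) applied to $V'$, we have $-\Delta+\eta V'-e_0\ge cR^{-2}$.

This matrix is positive definite with nonpositive off-diagonal entries. Hence $u=(-\Delta+\eta V'-e_0)^{-1}\mathbf 1$ is positive, and $u\le CR^2\sqrt N$. At a minimum of $u$ the equation gives $u\ge1/(\eta\sigma)$. Therefore $\Delta u/u=\eta V'-e_0-1/u$ has modulus at most $2\eta\sigma$. Apply Lemma C.2 with $\phi=\gamma_1^{-1}\ln u$. ∎

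**Lemma D.2.** *With high probability, for every $z\in\mathbb T$ there is a function $\chi^z$ with bounded lags, $\chi^z_z=0$, $H\chi^z\le0$ and $\chi^z_x\le C\ln L-c|x-z|$ for all $x$.*

*Proof.* Let $u_x=\mathbf E_x\exp(-\bar\beta\int_0^\tau V\,dt)$, where the integral is along the walk generated by $\Delta$ and $\tau$ is the hitting time of $z$. Then $\Delta u=\bar\beta Vu$ off $z$, and $\Delta u(z)\le0$. So $\chi^z=\bar\beta^{-1}\ln u$ has bounded lags, and $H\chi^z\le0$ by (A1).

The walk visits at least $|x-z|$ distinct sites before $\tau$. Keeping only first visits and averaging over $V$ gives $\mathbb Eu_x\le q^{|x-z|}$, where $q=\mathbb E[2d/(2d+\bar\beta V_0)]<1$. By Markov's inequality, w.h.p. $u_x\le N^3q^{|x-z|}$ for all pairs $x,z$. ∎

Put $Q_z=B(z,\ell)$. Set $X_z=\lambda(Q_z)$ if $z$ is a candidate and $\lambda(Q_z)\ge-(1+c_0)E$. Otherwise set $X_z=-\infty$. Then $X_z$ is a nonincreasing function of the potential in $Q_z$.

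**Proposition D.3.** *There is $C_0$ such that, with $g=e^{-C_0r}$, w.h.p. some $z_*\in Z$ has $X_{z_*}>-\infty$ and $X_z\le X_{z_*}-g$ for all $z\in Z$ with $|z-z_*|>2\ell$.*

Removing obstacles and deconcentrating eigenvalues are tools of Refs. [10,11] in the linear setting. The counting below is that of the local LYM inequality.

*Proof. Step 1: every site near a contender has influence.* Suppose $X_z>-\infty$ and $\mathcal N_z$ fails. Then $S\cap Q_z\subset B(z,3r)$. Inequality (A3) with $\psi=\phi$ gives
$$-(1+c_0)E\le-(1+3c_0)E+C\,w^{Q_z}(B(z,3r)).$$
By Lemma A.1(b), $w^{Q_z}_x\ge e^{-Cr}$ for all $x\in B(z,r)$.

Choose $s_1<s_2$ so that $I=[0,s_1]$ and $I'=[s_2,\sigma]$ have positive probabilities $p$ and $p'$. By Lemma A.1(c), moving one value $V_x$ with $x\in B(z,r)$ from $I'$ to $I$ raises $X_z$ by at least $g$, provided $C_0$ is large.

*Step 2: deconcentration.* Let $M=|B(z,r)|\ge(\ln L)^{3/2}$ and $\epsilon=(\ln L)^{-1/5}$. Let $n$ and $n'$ count the sites of $B(z,r)$ with values in $I$ and $I'$. For real $t$, put
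$$\mathcal A=\{X_z\ge t\}\cap\mathcal N_z^c\cap\{n'\ge(1-\epsilon)p'M\}.$$
For $x\in B(z,r)$, condition on all coordinates except $V_x$. Step 1 gives
$$\frac1{p'}\,\mathbb P(\mathcal A,\ V_x\in I')\le\frac1p\,\mathbb P(X_z\ge t+g,\ V_x\in I).$$
Summing over $x$,
$$(1-\epsilon)\mathbb P(\mathcal A)\le(1+\epsilon)\mathbb P(X_z\ge t+g)+p^{-1}\,\mathbb P\big(n>(1+\epsilon)pM\big).$$
Hoeffding's inequality bounds the deviation probabilities of $n$ and $n'$ by $\exp[-c(\ln L)^{11/10}]$. With (D1), uniformly in $t$,
$$\mathbb P(t\le X_z<t+g)\le3\epsilon\,\mathbb P(X_z\ge t+g)+N^{-3/2+o(1)}.$$

*Step 3: isolation.* The variable $Y_z=\max\{X_{z'}:|z'-z|>2\ell\}$ is independent of $X_z$. Therefore
$$\sum_z\mathbb P(-\infty<Y_z\le X_z<Y_z+g)\le3\epsilon\,\mathbb E\,\#\{z:X_z\ge Y_z+g>-\infty\}+o(1).$$
Any two points counted on the right are candidates within distance $2\ell$. Their number is always at most $C\ell^d$, and it is at most $C$ if no $\mathcal N_z$ occurs. By (D1), the right side tends to zero.

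Let $z_*$ maximize $X_z$. The maximum is finite w.h.p. by Lemma C.1, because the support of the test function lies in some $B(z,r)$. The last display then gives $Y_{z_*}\le X_{z_*}-g$ w.h.p. ∎

## Appendix E: Barriers and localization

We now work on the event, of high probability, that no $\mathcal N_z$ occurs, that Lemma D.2 and Proposition D.3 hold, and that $\Omega\ge-(1+c_0/2)E$.

The candidates split into clusters of diameter at most $2r$, at mutual distance above $(\ln L)^{12}$. Choose one representative $z$ in each cluster, taking $z_*$ in its own. The cubes $S_z=B(z,3r)$ cover $S$; write $S_*=S_{z_*}$. Since $X_{z_*}\le\Omega$ and $g\ll E$, every representative $z\ne z_*$ satisfies
$$\lambda(Q_z)\le\Omega-g.\tag{E1}$$

**Proposition E.1.** *There is a constant $s_0>0$ such that, for $s\in\{0,s_0\}$, some function $\Phi^s$ has bounded lags in $Q_{z_*}$ and satisfies*
$$H\Phi^s\le\Omega-g/2\ \text{ off }S_*,\qquad|\Phi^s-s\chi^{z_*}|\le C\ell\ \text{ on }\mathbb T.$$

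*Proof.* Define $\bar s$ by $(1-\bar s)(1+3c_0)=1+2c_0$. For $0\le s\le\bar s$, convexity shows that $\phi^{s,z}=(1-s)\phi+s\chi^z$ satisfies
$$H\phi^{s,z}\le-(1+2c_0)E\ \text{ off }S,\qquad H\phi^{s,z}\le\sigma\ \text{ on }S.$$

*Profiles of the losing islands.* For a representative $z\ne z_*$, lower $V$ on $S_z$ by a constant $t\in[0,\sigma+2d\kappa]$, chosen so that the principal value of $Q_z$ becomes $\Omega-g$. Such a $t$ exists by continuity: (E1) holds at $t=0$, and at the other endpoint $\lambda(Q_z)\ge\lambda(S_z)\ge0$.

Let $\psi^z$ be the resulting profile, with $\psi^z_z=0$. For the original potential, $H\psi^z\le\Omega-g$ on $Q_z$, with equality off $S_z$. Since $\Omega-g>-(1+2c_0)E$, touching places the maximum of $\psi^z-\phi^{\bar s,z}$ in $S_z$. Hence
$$\psi^z_x\le C(r+\ln L)-c_2|x-z|.\tag{E2}$$

*Addition.* Put
$$u^0=e^{\beta\phi^{s,z_*}},\qquad u^z=e^{C_1r}u^0_z\,e^{\beta\psi^z},\qquad U=u^0+\sum_{z\ne z_*}u^z,$$
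where the sum runs over representatives. Write $\mathcal Ru=\mathcal Hu-(\Omega-g/2)u$. By (A2), $\mathcal RU\le\mathcal Ru^0+\sum\mathcal Ru^z$.

We have $\mathcal Ru^0\le-c_0Eu^0$ off $S$, and $\mathcal Ru^0\le Cu^0$ on $S$. Also $\mathcal Ru^z\le-gu^z/2$ on $Q_z$, and $\mathcal Ru^z$ vanishes away from $Q_z$ and its outer boundary. Outside $S_*$, only two kinds of site need checking.

On $S_z$, bounded lags give $u^z\ge e^{(C_1-C)r}u^0$. For large $C_1$, the term $-gu^z/2$ absorbs $Cu^0$.

At a site $x$ of the outer boundary of $Q_z$, (A2) and (E2) give
$$\mathcal Ru^z(x)\le\exp\big[C(r+\ln L)-\beta c_2\ell+C_2s\ell\big]u^0_x,$$
where $C_2$ depends only on $\beta$, $d$ and the lag bound for $\chi^{z_*}$. Choose $s_0\le\bar s$ with $C_2s_0\le\beta c_2/2$. The right side is then at most $e^{-c\ell}u^0_x$, which is absorbed by $-c_0Eu^0_x$.

Thus $\mathcal RU\le0$ off $S_*$. Moreover $u^0\le U\le e^{C\ell}u^0$, and $U=u^0$ on $Q_{z_*}$. Take $\Phi^s=\beta^{-1}\ln U$, up to an additive constant. ∎

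*Proof of Theorem 1(a,b).* By touching, $\theta-\Phi^{s_0}$ is maximal in $S_*$. Hence $\theta_x\le C\ell-c|x-z_*|$. The opposite bound follows from the bound on the lags.

Let $f^*=e^{\beta(\Phi^0-\theta)}$ and $a=\beta g/2$. Inequality (A1) gives $Jf^*\le\beta(H\Phi^0-\Omega)f^*$. Therefore
$$Jf^*\le-af^*\ \text{ off }S_*,\qquad Jf^*\le Cf^*\ \text{ on }S_*.\tag{E3}$$
This is a Foster–Lyapunov condition [20]. Since $w(Jf^*)=0$, it implies $a\sum_{x\notin S_*}w_xf^*_x\le C\max_{S_*}f^*$. So $w_x\le e^{C\ell+\beta\theta_x}$, which gives the exponential upper bound on $w$. Half of the mass thus lies within $C\ell$ of $z_*$, and Lemma A.1(b) gives the lower bound. ∎

*Proof of Theorem 2.* The frequency asymptotics is in Proposition C.3. Let $f$ be the restriction of $\sqrt w$ to $B(z_*,(\ln L)^3)$. By Theorem 1(b) and Proposition C.3,
$$\sum f^2\to1,\qquad R^2\Big(\mathcal E(f)+\sum Vf^2\Big)\le\mu+o(1).$$
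Apply Lemma B.1 with $\eta=1$ and $v=1+2\epsilon$, taking a union bound over the $N$ possible centers. With high probability, all but $C\epsilon$ of the mass of $f$ lies on at most $(1+2\epsilon)v_dR^d$ sites.

Let $\epsilon\to0$ slowly. By (B1) and Lemma B.2(b), the $L^2$ distance from $\bar f$ to a translate of $\varphi$ tends to zero in probability. Let $y_*$ be the site nearest to the center of that translate, in lattice units. This proves the convergence of $w$, and Theorem 1(b) gives $|y_*-z_*|\le C\ell$.

Finally, $R^d\sum w^2=\int\bar f^4+o(1)$. Fatou's lemma bounds this below by $\int\varphi^4-o(1)$. For $d\le3$, the Sobolev inequality and $f\ge0$ give $\|\bar f\|_6\le C\|\hat f\|_6\le C$. Interpolation then gives convergence in $L^4$. ∎

## Appendix F: Predicting the memory from the phases

We prove Theorem 1(c). Let $\delta\le b$ bound the lags of $\theta$, and assume $\epsilon\le\beta/2$. Write $\Lambda_x=\sum_yW_{xy}$, and let $\Pi(x,y)=W_{xy}/\Lambda_x$ be the jump chain. The constants $c',C'$ depend only on $d$ and $\Gamma$. With $p=\nabla_{xy}\theta$, oddness in $p$ gives
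$$\ln(W_{xy}/W_{yx})=2\gamma p+\varrho_{xy},\qquad|\varrho_{xy}|\le C'|p|^3.$$
Put $\Psi=\ln w-2\gamma\theta$.

*Step 1: a drift inequality.* Let $f=e^{\epsilon(\phi-\theta)}$ and $s=\nabla_{xy}(\phi-\theta)$. Since $s$ is bounded,
$$(e^{\epsilon s}-1)/\epsilon\le(e^{\beta s}-1)/\beta-c's^2.$$
Combine this with (A1), Lemma D.1 and $p^2\le2s^2+2(\nabla_{xy}\phi)^2$. For $x\notin S$,
$$\sum_yW_{xy}\Big(e^{|\varrho_{xy}|}\frac{f_y}{f_x}-1\Big)\le-c_0\epsilon E-(c'\epsilon-C'\delta)\sum_y(\nabla_{xy}\theta)^2.$$
By Proposition 1, we can choose $\sigma_1$ so that $C'\delta\le c'\epsilon$. Then, with $c$ now depending on $\epsilon$,
$$\sum_y\Pi(x,y)e^{|\varrho_{xy}|}f_y\le(1-cE)f_x\qquad(x\notin S).\tag{F1}$$

*Step 2: crossings of an annulus.* Let $\rho_j=(\ln L)^{3j-1}$ for $1\le j\le4$. Fix a site $y$ with $|y-z_*|>2\rho_4$. The cube $B(y,\rho_4)$ meets at most one $S_z$. So for some $j\le3$, the cubes $I=B(y,\rho_j)$ and $O=B(y,\rho_{j+1})$ satisfy $(O\setminus I)\cap S=\emptyset$.

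A *crossing* is a path $x_0,\dots,x_n$ with $x_0\in I$, $x_n\notin O$ and all other sites in $O\setminus I$. Give it the weight $w_{x_0}\Lambda_{x_0}\prod_i\Pi(x_i,x_{i+1})$, which is its rate of occurrence in the stationary walk. Let $\nu$ be the total weight and $\langle\cdot\rangle$ the normalized average.

Outward and inward crossings alternate, so they have the same total rate. The weight of a reversed path equals the original weight times $\exp(\Psi_{x_n}-\Psi_{x_0}-\sum\varrho)$. This gives an identity of fluctuation-theorem type [21]:
$$\Big\langle\exp\Big(\Psi_{x_n}-\Psi_{x_0}-\sum\varrho\Big)\Big\rangle=1.\tag{F2}$$

We next bound $\nu$ from below. By (E3), $J\ln f^*\le-a$ on $O$. The oscillation of $\ln f^*$ over $O$ and its boundary is at most $C\rho_4$. The expected number of jumps before leaving $O$ is therefore at most $C\rho_4/a\le e^{Cr}$. Hence, from some site of $I$, the walk leaves $O$ before returning to $I$ with probability at least $e^{-Cr}$. By Lemma A.1(b),
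$$\nu\ge e^{-C\rho_j}\sum_{x\in I}w_x\Lambda_x.$$

Every crossing has at least $\rho_{j+1}-\rho_j$ steps. Iterate (F1) from the second step until the walk leaves $O\setminus I$, and use $\operatorname{osc}\phi\le C\ln L$. Since $E\ge c(\ln L)^{-2}$,
$$\Big\langle\exp\Big(\sum|\varrho|-\epsilon(\theta_{x_n}-\theta_{x_0})\Big)\Big\rangle\le e^{C\rho_j-cE\rho_{j+1}}\le e^{-c\rho_j\ln L}.\tag{F3}$$

*Step 3: a maximum principle.* Suppose this $y$ maximizes $\Psi+\epsilon\theta$. Since the lags of $\Psi$ and $\theta$ are bounded, every crossing satisfies
$$\Psi_{x_n}-\Psi_{x_0}\le C\rho_j-\epsilon(\theta_{x_n}-\theta_{x_0}).$$
Then (F2) contradicts (F3).

Suppose instead that $y$ minimizes $\Psi-\epsilon\theta$. By Jensen's inequality and (F2), the average of the reciprocal of the exponential in (F2) is at least one. This contradicts (F3) in the same way.

Both extrema therefore lie within $2\rho_4$ of $z_*$. It follows that $|\Psi_x-\Psi_{z_*}|\le\epsilon|\theta_x|+C\rho_4$ for all $x$. Since $|\Psi_{z_*}|\le C\ell$, part (c) follows. ∎

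## Appendix G: Relaxation

We prove Theorem 3. Let $P_t=e^{Jt}$, let $\Lambda=\max_x\sum_yW_{xy}\le C$, and let $\tau$ be the hitting time of $z_*$ by the walk generated by $J$.

*A Lyapunov function for one site.* Normalize $\min f^*=1$. By (E3) the minimum lies in $S_*$, so $f^*\le e^{Cr}$ on $S_*$ and its neighbors.

Let $k_x$ be the expected time spent in $S_*$ before $\tau$, starting from $x$. From any site of $S_*$, the walk follows a shortest path to $z_*$ with probability at least $e^{-Cr}$. Hence $k\le e^{Cr}$. Also $Jk=-\mathbf 1_{S_*}$ off $z_*$.

Put $F=f^*+Kk$, where $K=\max_{S_*}(Jf^*+af^*)_+\le e^{Cr}$. Since $F\le e^{Cr}f^*$, there is $a'\ge e^{-Cr}$ with
$$JF\le-a'F+e^{Cr}\mathbf 1_{\{z_*\}},\qquad1\le F\le e^{CL}.$$
Consequently
$$\mathbf E_xe^{a'\tau}\le F_x,\qquad P_tF\le e^{-a't}F+e^{Cr},\qquad w(F)\le e^{Cr}.\tag{G1}$$

*Linear relaxation.* Write $P_t$ as a Poisson mixture of powers of $I+J/\Lambda$. This gives $\|JP_t\|_\infty\le C/\sqrt t$, and hence $\|P_t-P_{t-s}\|_\infty\le Cs/\sqrt t$ for $0\le s\le t$. By the strong Markov property at $\tau$, for $t\ge1$,
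$$\|P_t(x,\cdot)-P_t(z_*,\cdot)\|_1\le C\,\mathbf E_x\tau/\sqrt t\le CF_x/(a'\sqrt t).$$
First run the walk for a time $t_0=CL/a'$. Then (G1) gives
$$\|P_{t_0+t}(x,\cdot)-P_t(z_*,\cdot)\|_1\le e^{Cr}/\sqrt t\qquad\text{for all }x.$$
So $T_{\rm lin}\le Le^{Cr}$. Conversely, by time $cL$ the walk makes fewer than $L/5$ jumps with probability tending to one. Starting from two antipodal sites gives $T_{\rm lin}\ge cL$.

*Spectral gap.* Let $J\psi=\lambda\psi$, with $\psi\neq0$ and $0<|\lambda|\le a'$. Optional stopping, justified by (G1), gives $\psi_x=\psi_{z_*}\mathbf E_xe^{-\lambda\tau}$. Since $w(\psi)=0$, we have $\mathbf E_we^{-\lambda\tau}=0$. By convexity,
$$1\le\mathbf E_w\big(e^{|\lambda|\tau}-1\big)\le\frac{|\lambda|}{a'}\,w(F).$$
Thus every nonzero eigenvalue has $|\lambda|\ge e^{-Cr}$. Gershgorin's bound $|\lambda+\Lambda|\le\Lambda$ gives $-\operatorname{Re}\lambda\ge|\lambda|^2/(2\Lambda)$, as required.

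*Nonlinear synchronization.* Solve $\dot\vartheta=H\vartheta$ with $\vartheta(0)=0$. The derivative $\dot\vartheta$ evolves under a time-dependent Markov generator, so $-\sigma\le\dot\vartheta\le0$. By Lemma A.2 the lags stay in $[-b,b]$, and $\vartheta$ solves Eq. (1). Since $\operatorname{osc}\vartheta(t)\le\sigma t$ and $\operatorname{osc}\theta\ge cL$, we have $T_{\rm sync}\ge cL$.

Put $\zeta=\vartheta-\theta-\Omega t$. Convexity and (A1) give $\dot\zeta\ge J\zeta$ and $\partial_te^{\bar\beta\zeta}\le Je^{\bar\beta\zeta}$. Hence
$$P_s\zeta(t)\le\zeta(t+s)\le\bar\beta^{-1}\ln P_se^{\bar\beta\zeta(t)}.\tag{G2}$$
In particular, $\max\zeta$ is nonincreasing, while $\min\zeta$ and $m(t)=w(\zeta(t))$ are nondecreasing. Initially $|\zeta|\le CL$.

Take $T=Le^{Cr}$, with $C$ large enough that $T\ge\ell\,T_{\rm lin}$. Bounded lags and Theorem 1(b) give $\zeta(t)\le M:=m(T)+C\ell$ on $S_*$ for $t\le T$. The function $u=e^{\beta(\vartheta-\Omega t)}$ solves the cooperative system $\dot u=\beta(\mathcal Hu-\Omega u)$. By (A2) and Proposition E.1,
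$$\bar u=e^{\beta(M+\theta)}+e^{C\ell-at}e^{\beta\Phi^0}$$
is a supersolution off $S_*$. It dominates $u$ at $t=0$, and on $S_*$ up to time $T$. Comparison gives
$$e^{\beta\zeta(T)}\le e^{\beta M}+e^{CL-aT}.$$
Since $M\ge-CL$, this implies $\max\zeta(T)\le m(T)+C\ell$. The lower bound in (G2) gives $\min\zeta(2T)\ge m(T)-CL2^{-\ell}$. Therefore $\operatorname{osc}\zeta(2T)\le C\ell$.

Finally, subtract a constant so that $\zeta(t)$ has range $[-D,0]$, and take $s=T_{\rm lin}$ in (G2). Since $\operatorname{osc}P_s\zeta\le D/2$, either $P_s\zeta\ge-3D/4$ everywhere or $P_s\zeta\le-D/4$ everywhere. In the second case, bounding the exponential by its chord gives
$$P_se^{\bar\beta\zeta}\le1-\tfrac14(1-e^{-\bar\beta D}).$$
In both cases the oscillation decreases by at least $c\min\{D,1\}$. It therefore tends to zero, and $T_{\rm sync}\le2T+C\ell\,T_{\rm lin}\le Le^{Cr}$. ∎
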